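\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof of the minimax rates of convergence\\ for nonparametric location-scale models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Zhao and Yang that metric entropy determines the minimax $L_2$ rate in nonparametric location-scale regression. A coupling argument shows that, for every error density, the Hellinger distance dominates the distance between location-scale parameters on compact sets. This removes Hellinger differentiability from both the proof and the hypotheses. The upper and lower risk bounds then follow from one change-of-measure inequality, applied twice. The rate is attained by maximum likelihood over a finite net.
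\end{abstract}

\noindent\textbf{Keywords:} location-scale model, minimax, metric entropy, monotone coupling.

\section{Introduction}
The location-scale model $Y=\mu(X)+\sigma(X)\epsilon$ is a common setting for mean, quantile and expectile regression, and it allows errors too heavy-tailed for least squares. \citet[Theorem~1]{ZY} proved that such tails do not change the best achievable rate for estimating $\mu$. Under their conditions the minimax squared $L_2$ risk has order $\varepsilon_n^2$, where $\varepsilon_n$ is the radius at which the metric entropy of the regression class equals $n\varepsilon_n^2$. The aim here is to prove this theorem in full by a more elementary route. We first describe the existing proof and the earlier ideas on which the new one draws.

\subsection{Existing minimax results}
The link between metric entropy and rates of estimation was developed by \citet{LeCam}, \citet{Birge} and \citet{YB}. The proof of \citet{ZY}, which is the only proof of their theorem known to us, follows the last of these. It mixes the likelihoods over a net, averages the resulting predictive densities, and projects that average onto the location-scale family at each covariate value. Hellinger risk is converted to $L_2$ risk by a subsequence argument built on Hellinger differentiability. The lower bound combines Fano's inequality with a mixture bound on mutual information.

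More recently, \citet{LN} characterized rates by local entropy for star-shaped classes under heavy-tailed noise and contamination. They assume a finite noise variance and derive their entropy lower bound in a Gaussian submodel, so their results do not contain the theorem considered here.

\subsection{Related proof techniques}\label{sec:related}
Hellinger risk bounds for maximum likelihood over a countable set go back to \citet{BC} and \citet{Li}; see \citet{BK} for an account, and \citet{GO} for another analysis of this estimator. \citet{BK} also bound the Hellinger affinity in a location family through medians, when the density is bounded below around its median.

Our change-of-measure inequality is the easy half of the variational formula of \citet{DV}. \citet{Zhang} used inequalities of this type for both upper and lower risk bounds. Applied to an indicator, it gives the two-measure form of Fano's inequality, for which see \citet{GMS}. The pigeonhole passage from global to local packings is in \citet{YB}.

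Finally, the monotone coupling of two real random variables has mean distance $\int|F_1-F_2|$, where $F_1,F_2$ are their distribution functions \citep{Vallender}; see \citet{CT} for location-scale families. On a bounded space, this Wasserstein distance is at most the diameter times the total variation distance \citep{GS}. Our coupling argument is a truncated combination of these two facts, and the truncation makes moments unnecessary.

\subsection{Contribution and organization of this paper}
The tools just listed are not new. Our contribution is to show that the truncated coupling replaces the whole differentiability argument, with no assumption on the error density. The rest of the theorem then reduces to two short computations of an exponential moment under a point of a net. Every step is proved below, and no result of \citet{ZY} or of Section~\ref{sec:related} is invoked.

Section~\ref{sec:setup} fixes notation and Section~\ref{sec:main} states the theorem. Section~\ref{sec:examples} checks its condition on the errors for the examples of \citet{ZY}. Section~\ref{sec:discussion} compares the proofs, and Section~\ref{sec:conclusion} closes the paper. The complete proof of the theorem occupies Appendices~\ref{app:lemma} and~\ref{app:theorem}.

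\section{Problem setup}\label{sec:setup}
\subsection{Location-scale models}
The data are $n$ independent copies $(X_i,Y_i)$ of a pair satisfying
\begin{equation}\label{eq:model}
Y=\mu(X)+\sigma(X)\epsilon .
\end{equation}
The error $\epsilon$ is independent of $X$ and has a known Lebesgue density $f$. The unknowns are the regression function $\mu\in\cU$, the scale function $\sigma\in\Sigma$ and the density $h\in\cH$ of $X$. There are constants $J>0$ and $\overline\sigma>1$ such that every pair $\theta=(\mu,\sigma)\in\cU\times\Sigma$ takes its values in the rectangle
\[
\Theta=[-J,J]\times[1/\overline\sigma,\overline\sigma].
\]
For $u=(\eta,s)\in\R\times(0,\infty)$, write $f_u(y)=f_{\eta,s}(y)=s^{-1}f((y-\eta)/s)$.

\subsection{Minimax risk and metric entropy}
Let $|\cdot|$ be the Euclidean norm. For a real or vector valued function $g$, put $\|g\|_h^2=\int|g(x)|^2h(x)\,dx$.

\begin{definition}[Minimax risk]
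With the infimum running over all estimators,
\[
R_n=\inf_{\tilde\mu}\ \sup_{\mu\in\cU,\,\sigma\in\Sigma,\,h\in\cH}\E\|\mu-\tilde\mu\|_h^2 .
\]
\end{definition}

\begin{definition}[Packing entropy]
An $\varepsilon$-packing of a totally bounded class $\mathcal F\subset L_2(h)$ is a subset whose distinct members are more than $\varepsilon$ apart. We write $M_h(\varepsilon;\mathcal F)$ for the logarithm of the size of a largest one.
\end{definition}

A largest $\varepsilon$-packing is also an $\varepsilon$-net, since a function farther than $\varepsilon$ from all its members could be added to it.

\begin{definition}[Richness and order regularity]
Let $\overline M$ be a positive function with $\overline M(\varepsilon)\asymp M_h(\varepsilon;\mathcal F)$ as $\varepsilon\to0$, where $\asymp$ means that the ratio stays between two positive constants. The entropy is \emph{rich} if $\liminf_{\varepsilon\to0}\overline M(\alpha\varepsilon)/\overline M(\varepsilon)>1$ for some $\alpha\in(0,1)$. It is \emph{regular} if $\overline M(a\varepsilon)\asymp\overline M(\varepsilon)$ for each $a>0$.
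\end{definition}

For densities $p$ and $q$, the Kullback-Leibler divergence is $D(p\|q)=\int p\log(p/q)$, and the Hellinger distance is given by $d_H^2(p,q)=\int(\sqrt p-\sqrt q)^2=2-2\int\sqrt{pq}$. For any measurable set $A$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:tv}
\Big|\int_A(p-q)\Big|\le\frac12\int|\sqrt p-\sqrt q|\,(\sqrt p+\sqrt q)\le d_H(p,q).
\end{equation}

\section{Main results}\label{sec:main}
We keep the conditions of \citet{ZY} and their numbering. Their standing assumption of a finite and continuous divergence is included in the first condition.

\begin{condition}\label{con1}
The function $(\eta,s)\mapsto D(f_{0,1}\|f_{\eta,s})$ is finite and continuous on $\R\times(0,\infty)$, and it is $O(\eta^2+(s-1)^2)$ as $(\eta,s)\to(0,1)$.
\end{condition}

\begin{condition}[not used below]\label{con2}
The map $u\mapsto\sqrt{f_u}\in L_2(\R)$ is differentiable at $(0,1)$, with linearly independent partial derivatives.
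\end{condition}

\begin{condition}\label{con3}
For some $h_0\in\cH$ and $C<\infty$, every $h\in\cH$ satisfies $h\le Ch_0$.
\end{condition}

From now on, $M(\varepsilon)$ stands for $M_{h_0}(\varepsilon;\cU)$.

\begin{condition}\label{con4}
The entropy $M$ is rich and regular, and $M_{h_0}(\varepsilon;\Sigma)=O(M(\varepsilon))$ as $\varepsilon\to0$.
\end{condition}

Let $\cU_\varepsilon$ and $\Sigma_\varepsilon$ be largest $\varepsilon$-packings of $\cU$ and $\Sigma$ in $L_2(h_0)$. The estimator is
\begin{equation}\label{eq:mle}
\hat\theta=(\hat\mu,\hat\sigma)=\operatorname*{arg\,max}_{\theta\in\cU_\varepsilon\times\Sigma_\varepsilon}L(\theta),
\qquad L(\theta)=\prod_{i=1}^n f_{\theta(X_i)}(Y_i),
\end{equation}
with ties broken in a fixed order. It does not involve the unknown $h$.

\begin{theorem}\label{th1}
In model \eqref{eq:model}, assume Conditions~\ref{con1}, \ref{con3} and~\ref{con4}. Let $\varepsilon_n>0$ satisfy $M(\varepsilon_n)=n\varepsilon_n^2$, or more generally $M(\varepsilon_n)\asymp n\varepsilon_n^2$. Then
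\[
\inf_{\tilde\mu}\ \sup_{\mu\in\cU,\,\sigma\in\Sigma,\,h\in\cH}\E\|\mu-\tilde\mu\|_h^2\asymp\varepsilon_n^2,
\]
and the estimator \eqref{eq:mle} with $\varepsilon=\varepsilon_n$ attains this rate.
\end{theorem}

\begin{remark}
This contains Theorem~1 of \citet{ZY}, which has the same conclusion about $R_n$ and also assumes Condition~\ref{con2}. The proof gives bounds \eqref{eq:upper} and \eqref{eq:lower} valid for every $n$, and shows that $\hat\sigma$ also has squared $L_2$ risk $O(\varepsilon_n^2)$.
\end{remark}

\begin{remark}
Since $M$ is a step function, the equation for $\varepsilon_n$ may have no exact root. One may then take $\varepsilon_n=\inf\{\varepsilon>0:M(\varepsilon)\le n\varepsilon^2\}$. Indeed $M(2\varepsilon_n)\le4n\varepsilon_n^2$ and $M(\varepsilon_n/2)>n\varepsilon_n^2/4$, so regularity gives $M(\varepsilon_n)\asymp n\varepsilon_n^2$. Regularity is used nowhere else.
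\end{remark}

The proof, given in Appendix~\ref{appendix}, first supposes that the data come from a point of the net. Under that law, maximum likelihood is exponentially unlikely to select a distant point. Under the same law, any estimator visits one of $m$ disjoint nearby balls with probability at most $1/m$. Passing to the true law costs $O(n\varepsilon^2)$ in the exponent, and turns these two facts into the upper and the lower bound.

\section{Error distribution examples}\label{sec:examples}
Condition~\ref{con1} is now the only property of $f$ to verify in applications. The following criterion, proved in Appendix~\ref{app:prop}, plays no part in the proof of Theorem~\ref{th1}.

\begin{proposition}\label{prop1}
Let $f=e^{-\ell}$, with $\ell:\R\to\R$ locally Lipschitz. Suppose that, for some $r\ge0$ and $A<\infty$, we have $|\ell'(t)|\le A(1+|t|)^{r-1}$ almost everywhere and $\E(1+|\epsilon|)^{2r}<\infty$. Then Condition~\ref{con1} holds.
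\end{proposition}

The criterion covers all five families treated by \citet{ZY}. In the table, $\tau,\phi\in(0,1)$, $a,\beta>0$ and $\rho_\tau(t)=t(\tau-I(t<0))$. The first four densities have exponentially decaying tails, and the last needs no moment because $r=0$.
\begin{center}
\begin{tabular}{llc}
\toprule
Error distribution & $\ell(t)$, up to an additive constant & $r$\\
\midrule
Asymmetric Laplace & $\rho_\tau(t)$ & 1\\
Asymmetric connected double truncated gamma & $\rho_\tau(t)-a\log(a+\rho_\tau(t))$ & 1\\
Connected normal-Laplace & $\frac{t^2}{2}I(t\le0)+\frac{t}{\beta}I(t>0)$ & 2\\
Asymmetric normal & $|\phi-I(t<0)|\,t^2$ & 2\\
Cauchy & $\log(1+t^2)$ & 0\\
\bottomrule
\end{tabular}
\end{center}
We thus recover their Corollaries~1 and~2.

\begin{corollary}
For each error distribution in the table, Conditions~\ref{con3} and~\ref{con4} imply $R_n\asymp\varepsilon_n^2$.
\end{corollary}

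\section{Discussions}\label{sec:discussion}
\subsection{Comparison with the original proof}
The steps of the two proofs correspond as follows.
\begin{center}
\begin{tabular}{p{0.17\textwidth}p{0.43\textwidth}p{0.30\textwidth}}
\toprule
Step & \citet{ZY} & Present proof\\
\midrule
Hellinger to $L_2$ & Subsequences, identifiability, and expansion of $\sqrt{f_u}$ under Condition~\ref{con2} & The coupling bound \eqref{eq:coupling}, valid for every $f$\\[3pt]
Estimator & Mixture, predictive densities, averaging, and pointwise Hellinger projection & A maximum over a finite set\\[3pt]
Upper bound & Mixture bound, chain rule, convexity, and the projection inequality & Inequality \eqref{eq:change} for a squared distance\\[3pt]
Lower bound & Fano's inequality (cited), and a mixture bound on mutual information & Inequality \eqref{eq:change} for an indicator\\
\bottomrule
\end{tabular}
\end{center}
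One step is essentially shared, namely the compactness argument that extends Condition~\ref{con1} to all of $\Theta$ (part~2 of Lemma~\ref{lem1}).

\subsection{Comparison with other available arguments}
The original upper bound could also be shortened by quoting the risk bound of \citet{BC} and \citet{Li}. That bound is in Hellinger distance, so it leaves the passage to $L_2$ loss to be done. Comparing means and variances cannot do this for Cauchy errors. Comparing medians, as in \citet{BK}, uses a lower bound on $f$ that is not among the hypotheses, and a median alone does not separate location from an unknown scale. The coupling compares a whole range of quantiles at once, which avoids both difficulties.

\section{Conclusion}\label{sec:conclusion}
The entropy characterization of the minimax rate in location-scale regression follows from a coupling, Jensen's inequality and the pigeonhole principle. Only the upper bound on the Kullback-Leibler divergence places a restriction on the error density. As in \citet{ZY}, that density is known, the observations are independent, and the estimator is not designed for efficient computation.

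\appendix
\numberwithin{equation}{section}
\section{Appendix}\label{appendix}
\subsection{A lemma on distances in a location-scale family}\label{app:lemma}

\begin{lemma}\label{lem1}
There are constants $c,K\in(0,\infty)$, depending only on $f$ and $\Theta$, such that the following hold for all $u_1,u_2\in\Theta$.
\begin{enumerate}
\item For an arbitrary density $f$, \ $d_H^2(f_{u_1},f_{u_2})\ge2c\,|u_1-u_2|^2$.
\item Under Condition~\ref{con1}, \ $D(f_{u_1}\|f_{u_2})\le K|u_1-u_2|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u_j=(\eta_j,s_j)$, and put $Z_j=\eta_j+s_j\epsilon$ with the \emph{same} $\epsilon$ for $j=1,2$. Fix $T$ with $P(|\epsilon|\le T)>0$, and let $B=J+\overline\sigma T$. The function
\[
N(a,b)=\E\big[\,|a+b\epsilon|\,I(|\epsilon|\le T)\big]
\]
is a norm on $\R^2$, because $\epsilon$ has no atoms and a nonzero affine function has at most one zero. When $|\epsilon|\le T$, both $Z_j$ lie in $[-B,B]$, so that $|Z_1-Z_2|=\int_{-B}^B|I(Z_1\le y)-I(Z_2\le y)|\,dy$. Hence
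\begin{equation}\label{eq:coupling}
\begin{aligned}
N(u_1-u_2)&\le\int_{-B}^{B}\E\big|I(Z_1\le y)-I(Z_2\le y)\big|\,dy\\
&=\int_{-B}^{B}\big|P(Z_1\le y)-P(Z_2\le y)\big|\,dy\ \le\ 2B\,d_H(f_{u_1},f_{u_2}).
\end{aligned}
\end{equation}
The equality holds because the events $\{Z_j\le y\}=\{\epsilon\le(y-\eta_j)/s_j\}$ are nested, and the last step is \eqref{eq:tv}. All norms on $\R^2$ are equivalent, so part~1 follows.

For part~2, the substitution $y=\eta_1+s_1t$ gives $D(f_{u_1}\|f_{u_2})=D(f_{0,1}\|f_v)$, where the point $v=((\eta_2-\eta_1)/s_1,\,s_2/s_1)$ ranges over a compact subset of $\R\times(0,\infty)$. On this set, $D(f_{0,1}\|f_v)$ is at most a constant times $|v-(0,1)|^2$: near $(0,1)$ by the local bound in Condition~\ref{con1}, and elsewhere because a continuous function on a compact set is bounded. Finally, $|v-(0,1)|=|u_1-u_2|/s_1\le\overline\sigma|u_1-u_2|$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}\label{app:theorem}
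\begin{proof}
Fix $h\in\cH$. Let $P_\theta$ be the law of the sample under $\theta\in\cU\times\Sigma$, and let $\E_\theta$ be its expectation. For any $\theta,\theta^*\in\cU\times\Sigma$ and any bounded statistic $W$,
\begin{equation}\label{eq:change}
\E_\theta W=\E_\theta\log\frac{e^WL(\theta^*)}{L(\theta)}+\E_\theta\log\frac{L(\theta)}{L(\theta^*)}
\ \le\ \log\E_{\theta^*}e^W+Kn\|\theta-\theta^*\|_h^2 .
\end{equation}
Here the first term is bounded by Jensen's inequality. The second equals $n\int D(f_{\theta(x)}\|f_{\theta^*(x)})h(x)\,dx$ and is bounded by part~2 of Lemma~\ref{lem1}; in particular, $L(\theta^*)>0$ almost surely under $P_\theta$.

\medskip\noindent\emph{Upper bound.}
Let $G=\cU_\varepsilon\times\Sigma_\varepsilon$. Given the true $\theta$, the net property and Condition~\ref{con3} provide $\theta^*\in G$ with $\|\theta-\theta^*\|_h^2\le2C\varepsilon^2$. For $g\in G$, the event $\hat\theta=g$ implies $L(g)\ge L(\theta^*)$. By independence and part~1 of Lemma~\ref{lem1},
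\[
P_{\theta^*}(\hat\theta=g)\le\E_{\theta^*}\sqrt{\frac{L(g)}{L(\theta^*)}}
=\Big(1-\frac12\int d_H^2(f_{g(x)},f_{\theta^*(x)})h(x)\,dx\Big)^n\le e^{-cn\|g-\theta^*\|_h^2}.
\]
Summing over $g$, we see that $W=cn\|\hat\theta-\theta^*\|_h^2$ satisfies $\E_{\theta^*}e^W\le|G|$. So \eqref{eq:change} gives $\E_\theta W\le\log|G|+2CKn\varepsilon^2$. Since $\|\hat\theta-\theta\|_h^2\le2\|\hat\theta-\theta^*\|_h^2+4C\varepsilon^2$, we obtain, for all $\theta$ and $h$,
\begin{equation}\label{eq:upper}
\E_\theta\|\hat\mu-\mu\|_h^2\le\E_\theta\|\hat\theta-\theta\|_h^2
\le\frac{2\{M(\varepsilon)+M_{h_0}(\varepsilon;\Sigma)\}}{cn}+4C\Big(1+\frac Kc\Big)\varepsilon^2 .
\end{equation}

\medskip\noindent\emph{Lower bound.}
Take $h=h_0$, any $\sigma_0\in\Sigma$, and $\delta>0$ with $M(\delta)>M(\varepsilon)$. Each member of $\cU_\delta$ is within $\varepsilon$ of a member of $\cU_\varepsilon$. So some $\mu^*\in\cU_\varepsilon$ is within $\varepsilon$ of $m$ distinct functions $\mu_1,\dots,\mu_m\in\cU_\delta$, where $\log m\ge M(\delta)-M(\varepsilon)$. Put $\theta^*=(\mu^*,\sigma_0)$ and $\theta_j=(\mu_j,\sigma_0)$.

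For any estimator $\tilde\mu$, the $m$ events $A_j=\{\|\tilde\mu-\mu_j\|_{h_0}\le\delta/2\}$ are disjoint, so $P_{\theta^*}(A_j)\le1/m$ for some $j$. For this $j$, the statistic $W=I(A_j)\log m$ satisfies $\E_{\theta^*}e^W\le2$. So \eqref{eq:change} gives $P_{\theta_j}(A_j)\log m\le\log2+Kn\varepsilon^2$. Outside $A_j$ the loss at $\mu_j$ exceeds $\delta^2/4$, and therefore
\begin{equation}\label{eq:lower}
R_n\ge\frac{\delta^2}{4}\Big(1-\frac{\log2+Kn\varepsilon^2}{M(\delta)-M(\varepsilon)}\Big).
\end{equation}

\medskip\noindent\emph{The rate.}
Take $\varepsilon=\varepsilon_n$ with $n$ large. As $M$ is finite and nonincreasing, $M(\varepsilon_n)\asymp n\varepsilon_n^2$ forces $\varepsilon_n\to0$. By Condition~\ref{con4}, the right side of \eqref{eq:upper} is then $O(\varepsilon_n^2)$.

Next, $M(\varepsilon_n)$ is positive and hence at least $\log2$. Thus $\log2+Kn\varepsilon_n^2\le K'M(\varepsilon_n)$ for a constant $K'$. By richness, there is $\lambda>1$ with $\overline M(\alpha\varepsilon)\ge\lambda\overline M(\varepsilon)$ for all small $\varepsilon$. Iterating and using $\overline M\asymp M$, we find $b,\varepsilon_0>0$ such that $M(\alpha^k\varepsilon)\ge b\lambda^kM(\varepsilon)$ for all $k\ge1$ and $\varepsilon\le\varepsilon_0$. Fix $k$ with $b\lambda^k\ge2K'+1$, and take $\delta=\alpha^k\varepsilon_n$. The subtracted fraction in \eqref{eq:lower} is then at most $1/2$, so $R_n\ge\alpha^{2k}\varepsilon_n^2/8$.
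\end{proof}

\subsection{Proof of Proposition~\ref{prop1}}\label{app:prop}
\begin{proof}
Let $V\subset\R\times(0,\infty)$ be any compact rectangle with $(0,1)$ in its interior. Put $t=(y-\eta)/s$, so that $1+|t|\asymp1+|y|$ uniformly over $(\eta,s)\in V$ and $y\in\R$. The function $\log f_{\eta,s}(y)=-\log s-\ell(t)$ is absolutely continuous in each parameter. Its derivatives in $\eta$ and $s$ are almost everywhere $\ell'(t)/s$ and $(t\ell'(t)-1)/s$, with $t\ell'(t)$ read as $0$ at $t=0$. Both are $O((1+|y|)^r)$, so for some $A'$,
\begin{equation}\label{eq:lip}
|\log f_u(y)-\log f_v(y)|\le A'(1+|y|)^r|u-v|,\qquad u,v\in V .
\end{equation}
Integration against $f$ shows that $u\mapsto D(f\|f_u)$ is finite and Lipschitz on $V$. Moreover, since $|p-q|\le(p+q)|\log(p/q)|$ for $p,q>0$,
\[
D(f\|f_u)\le D(f\|f_u)+D(f_u\|f)=\int(f-f_u)\log\frac f{f_u}\le\int(f+f_u)\log^2\frac f{f_u}.
\]
By \eqref{eq:lip}, the right side is $O(|u-(0,1)|^2)$, because $\int(1+|y|)^{2r}f_u(y)\,dy$ is bounded over $u\in V$.
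\end{proof}

\begin{thebibliography}{99}

\bibitem[Barron and Cover(1991)]{BC}
Barron, A.~R. and T.~M. Cover (1991). Minimum complexity density estimation. \emph{IEEE Transactions on Information Theory} 37, 1034--1054.

\bibitem[Birg\'e(1983)]{Birge}
Birg\'e, L. (1983). Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 65, 181--237.

\bibitem[Brinda and Klusowski(2018)]{BK}
Brinda, W.~D. and J.~M. Klusowski (2018). Finite-sample risk bounds for maximum likelihood estimation with arbitrary penalties. \emph{IEEE Transactions on Information Theory} 64, 2727--2741.

\bibitem[Chhachhi and Teng(2023)]{CT}
Chhachhi, S. and F. Teng (2023). On the 1-Wasserstein distance between location-scale distributions and the effect of differential privacy. arXiv preprint.

\bibitem[Donsker and Varadhan(1975)]{DV}
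Donsker, M.~D. and S.~R.~S. Varadhan (1975). Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Communications on Pure and Applied Mathematics} 28, 1--47.

\bibitem[Gavish and Ordentlich(2023)]{GO}
Gavish, N. and O. Ordentlich (2023). Minimax risk upper bounds based on shell analysis of a quantized maximum likelihood estimator. In \emph{IEEE International Symposium on Information Theory}.

\bibitem[Gerchinovitz et~al.(2020)]{GMS}
Gerchinovitz, S., P. M\'enard, and G. Stoltz (2020). Fano's inequality for random variables. \emph{Statistical Science} 35, 178--201.

\bibitem[Gibbs and Su(2002)]{GS}
Gibbs, A.~L. and F.~E. Su (2002). On choosing and bounding probability metrics. \emph{International Statistical Review} 70, 419--435.

\bibitem[Le~Cam(1973)]{LeCam}
Le~Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Annals of Statistics} 1, 38--53.

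\bibitem[Li(1999)]{Li}
Li, J.~Q. (1999). \emph{Estimation of Mixture Models}. Ph.D. thesis, Yale University.

\bibitem[Li and Neykov(2026)]{LN}
Li, Y. and M. Neykov (2026). Minimaxity in robust nonparametric regression: from heavy-tailed to sub-Gaussian assumptions. arXiv:2611.17744.

\bibitem[Vallender(1974)]{Vallender}
Vallender, S.~S. (1974). Calculation of the Wasserstein distance between probability distributions on the line. \emph{Theory of Probability and Its Applications} 18, 784--786.

\bibitem[Yang and Barron(1999)]{YB}
Yang, Y. and A. Barron (1999). Information-theoretic determination of minimax rates of convergence. \emph{Annals of Statistics} 27, 1564--1599.

\bibitem[Zhang(2006)]{Zhang}
Zhang, T. (2006). Information-theoretic upper and lower bounds for statistical estimation. \emph{IEEE Transactions on Information Theory} 52, 1307--1321.

\bibitem[Zhao and Yang(2023)]{ZY}
Zhao, B. and Y. Yang (2023). Minimax rates of convergence for nonparametric location-scale models. arXiv:2307.01399.

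\end{thebibliography}
\end{document}
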